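\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Hs}[1]{\mathcal H^{#1}}
\newcommand{\Es}{\mathcal E_s}
\newcommand{\HH}{\mathbb H}
\newcommand{\Vv}{\mathcal V}
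\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\Wass}{\mathsf W}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the spectral gap for 3D damped cubic NLW]{A short proof of the spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Lu that the damped cubic wave equation on $\T^3$, driven by saturating finite rank Brownian noise, has a weighted Wasserstein spectral gap in $H^{-s}\times H^{-1-s}$ for every $0<s<1/2$. We also recover unique ergodicity, full support, stationary regularity and exponential mixing in the energy space. Saturation is needed only in $L^2$.

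The local contraction is proved by contradiction. Along a sequence of pairs of initial states, the noise has to compensate a single vector, the weak limit of the normalized differences. The compensating control is chosen by looking at a slightly perturbed copy of the Brownian path. It is then conditionally deterministic, and the Cameron--Martin theorem for constant shifts is the only change of measure required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of wave turbulence, energy enters a nonlinear medium through a few large scale modes and is carried to the others by the nonlinearity \cite{ZLF}. A dynamical description of the resulting steady state calls for an invariant measure that attracts all initial conditions \cite{EckmannRuelle}. One therefore wants to know when finitely many random forces suffice to produce such a measure, and how fast it is approached.

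For the equation
\begin{align*}
 \dd u=v\,\dd t,\qquad \dd v=(\Delta u-a(x)v-u^3)\,\dd t+B\,\dd W_t
\end{align*}
on the three-dimensional torus, with positive damping and finite dimensional $W$, this was settled by Liu and Lu \cite{LiuLu}. Under an algebraic saturation condition on the range of $B$, they proved a weighted Wasserstein spectral gap in a negative Sobolev topology, and from it exponential mixing in the energy space. We give a much shorter proof of these results, under a slightly weaker saturation condition. They are stated in Theorems~\ref{thm:gap}, \ref{thm:main} and~\ref{thm:sector}.

The underlying mechanism is that of \cite{LiuLu}. The difference of two solutions decays up to a compact error, and the error can be cancelled by shifting the noise because the Malliavin derivative has dense range. The difficulty is to turn this into a coupling. In \cite{LiuLu} one builds an operator valued control, smooth and cylindrical in the noise, which works uniformly over a compact set of initial pairs and paths. This requires operator norm continuity of the compact error and of the Malliavin derivative, and second order Taylor estimates with moment bounds. Since the shift anticipates, it also requires a nonlinear Gaussian change of variables with entropy and density estimates. Two observations remove all of these steps.

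The first is that \emph{only one direction has to be controlled}. If local contraction fails, it fails along pairs $(\sx_n,\sy_n)$ whose distance $r_n$ tends to zero. After extraction, $\sx_n$ has a limit and $\xi_n=(\sy_n-\sx_n)/r_n$ has a weak limit $\xi$. The weakly null part $\xi_n-\xi$ asymptotically follows the free damped flow, so it decays without help. What remains is one linearized equation with one initial vector $\xi$. Its solution is made small, with high probability, by one of finitely many fixed controls.

The second is that \emph{the choice among these controls need not depend on the part of the noise that is shifted}. We write
\begin{align*}
 W=\sqrt{1-\delta^2}\,W'+\delta W''
\end{align*}
with independent Brownian motions $W',W''$, choose the control $g$ as a function of $W'$, and absorb the shift $r_ng$ into $W''$. For small $\delta$, a control that is good for $W'$ is good for $W$. Given $W'$, the shift is deterministic, so it changes the law by $O(r_n)$ in total variation. This is negligible for a cost of order $r_n^\alpha$ with $\alpha<1$. The complete coupling argument is contained in Lemma~\ref{lem:split} and Proposition~\ref{prop:local}.

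The remaining steps also become shorter. The spectral gap needs no nonlinear control theory, since the unforced equation relaxes to zero. In the proof of dense range, a property of Brownian increments at a fixed time replaces quadratic variation, and energy solutions of the adjoint equation suffice. Full support is obtained from the translations that preserve the support, so that only pointwise limits are needed. Stationary regularity follows from one Strichartz estimate, without a bootstrap.

We now describe the earlier work and what we take from it. Mixing for hypoelliptic parabolic equations was developed by Hairer and Mattingly \cite{HM06,HM08,HM11}, and the adjoint approach to Malliavin nondegeneracy goes back to Mattingly and Pardoux \cite{MattinglyPardoux}. For bounded noise, Kuksin, Nersesyan and Shirikyan \cite{KNS} derived mixing from approximate controllability of the linearization; see \cite{CXZ} for a dispersive version based on asymptotic compactness. Wave equations were treated in \cite{Martirosyan} for nondegenerate white noise and subcubic growth, and in \cite{LWXZZ} for bounded localized noise. For Gaussian noise, compactness and dense range were combined in \cite{LianLiuLu,LiuLu}, and the method was extended in \cite{LiuLuShi,LinLiuLu}. The closest of these later papers is \cite{LiuLuShi}. It needs only first order expansions and selects the first good element of a countable family, as we do, but it still constructs uniform operator valued cylindrical fields.

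From \cite{LiuLu} we keep the cost function, the synchronous coupling at high energy, the two step propagation of zeros for the adjoint equation, the splitting of a solution into decaying and regular parts, and the three scaling limits in the support argument. Those limits belong to the saturation method of \cite{JurdjevicKupka,AgrachevSarychev,GHM}. The passage from local to global contraction is the weak Harris argument of \cite{HMS}, which we reproduce. The decomposition of $W$ is the classical one in Mehler's formula \cite{Bogachev}; we do not know of an earlier use of it in this type of coupling. No result of \cite{LiuLu} or its sequels is used in our proofs. We do not revisit the geometric characterizations of saturation given there.

\section{Settings and main results}\label{sec:setting}

Let $\T^3=(\R/2\pi\Z)^3$, with normalized measure and $L^2$ pairing $\ip\cdot\cdot$. Throughout, $a,b_1,\dots,b_m\in C^\infty(\T^3;\R)$ and $a\ge a_0>0$. We set $B\zeta=\sum_j\zeta^jb_j$ for $\zeta\in\R^m$, and study
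\begin{align}\label{eq:spde}
 \dd u=v\,\dd t,\qquad \dd v=(\Delta u-av-u^3)\,\dd t+B\,\dd W_t,
\end{align}
where $W$ is a standard Brownian motion in $\R^m$. Sobolev norms are defined through $\Lambda=(I-\Delta)^{1/2}$, and
\begin{align*}
 \Hs\sigma=H^{1+\sigma}\times H^\sigma,\qquad \Hh=\Hs0,\qquad \Es=\Hs{-1-s}=H^{-s}\times H^{-1-s}.
\end{align*}
The solution is written $X_t=(u_t,v_t)$, and $P_t$ is its Markov semigroup on $\Hh$. For a fixed $0<\eta\le\min\{1,a_0/4\}$, the modified energy is
\begin{align*}
 \Vv(u,v)=1+\frac12\norm{\nabla u}_{L^2}^2+\frac12\norm v_{L^2}^2+\frac14\norm u_{L^4}^4+\eta\ip uv+\frac\eta2\ip{au}u.
\end{align*}
Since $\eta|\ip uv|\le\frac14\norm v_{L^2}^2+\frac\eta4\ip{au}u$, we have
\begin{align}\label{eq:V-equiv}
 \Vv(u,v)-1\asymp\norm{(u,v)}_\Hh^2+\norm u_{L^4}^4.
\end{align}

\subsection{Cubic saturation}

\begin{definition}
Let $\cS_\infty$ be the smallest vector space that contains $b_1,\dots,b_m$ and is stable under multiplication by every product $b_jb_k$. The forcing is \emph{saturating} if $\cS_\infty$ is dense in $L^2(\T^3)$.
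\end{definition}

\begin{remark}
The hypothesis in \cite{LiuLu} is density of the same space in $H^1$. It holds, for example, for the seven profiles $1,\cos x_i,\sin x_i$. It is strictly stronger than ours. Indeed, multiply these profiles by $f=1-\cos x_1$. All of $\cS_\infty$ then vanishes on $\{x_1=0\}$, which rules out density in $H^1$. On $U=\{x_1\ne0\}$ the products $b_jb_k$ separate points and have no common zero. By the Stone--Weierstrass theorem, the closure of $\cS_\infty$ contains $fC_0(U)$, which is dense in $L^2$.
\end{remark}

\subsection{Main results}

For a cost $c\ge0$, let $\Wass_c(\mu_1,\mu_2)$ be the infimum of $\int c\,\dd\Gamma$ over the couplings $\Gamma$ of $\mu_1$ and $\mu_2$. Given positive constants $\alpha,r_0,\chi,\beta,\lambda$, put
\begin{align}\label{eq:costs}
\begin{aligned}
 d_0(\sx,\sy)&=1\wedge\Bigl[r_0^{-1}\norm{\sx-\sy}_{\Es}\,\e^{\chi(\Vv(\sx)+\Vv(\sy))}\Bigr]^\alpha,\\
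 d(\sx,\sy)&=\sqrt{d_0(\sx,\sy)\bigl(1+\beta\e^{\lambda\Vv(\sx)}+\beta\e^{\lambda\Vv(\sy)}\bigr)}.
\end{aligned}
\end{align}
The following three theorems contain \cite[Theorems~2.3--2.5]{LiuLu}. The first is the spectral gap.

\begin{theorem}\label{thm:gap}
Let the forcing be saturating and let $0<s<1/2$. There are $\alpha,r_0,\chi,\beta,\lambda,C,\varrho>0$ such that
\begin{align}\label{eq:gap}
 \Wass_d(\mu_1P_t,\mu_2P_t)\le C\e^{-\varrho t}\,\Wass_d(\mu_1,\mu_2),\qquad t\ge0,
\end{align}
for all probability measures $\mu_1,\mu_2$ on $\Hh$ that integrate $\e^{\lambda\Vv}$.
\end{theorem}

The second describes the invariant measure and the convergence to it in the energy norm.

\begin{theorem}\label{thm:main}
Let the forcing be saturating. Then $P_t$ has exactly one invariant probability measure $\mu$, and $\supp\mu=\Hh$. There are $\alpha\in(0,1)$ and $\lambda,C,\varrho>0$ such that
\begin{align}\label{eq:moments}
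 \int\bigl(\e^{\lambda\Vv(\sx)}+\norm\sx_{\Hs\sigma}^n\bigr)\,\mu(\dd\sx)<\infty,\qquad 0<\sigma<1,\quad 1\le n<\infty,
\end{align}
so that in particular $\mu(\Hs\sigma)=1$, and such that, for the cost $d_{\Hh,\alpha}(\sx,\sy)=1\wedge\norm{\sx-\sy}_\Hh^\alpha$,
\begin{align}\label{eq:mixing}
 \Wass_{d_{\Hh,\alpha}}\bigl(P_t(\sx,\cdot),\mu\bigr)\le C\e^{-\varrho t}\e^{\lambda\Vv(\sx)},\qquad \sx\in\Hh,\quad t\ge0.
\end{align}
\end{theorem}

The third concerns invariant Fourier sectors. For $\mathscr C\subset\Z^3$, a subscript $\mathscr C$ denotes the subspace of real functions with Fourier support in $\mathscr C$.

\begin{theorem}\label{thm:sector}
Suppose that $\mathscr C=-\mathscr C$ contains $\mathscr C+\mathscr C+\mathscr C$ and $\mathscr C+\supp\widehat a$, and that the $L^2$ closure of $\cS_\infty$ is $L^2_{\mathscr C}$. Then $\Hh_{\mathscr C}$ is invariant under \eqref{eq:spde}, and the conclusions of Theorems~\ref{thm:gap} and~\ref{thm:main} hold on $\Hh_{\mathscr C}$.
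\end{theorem}

Suppose, for instance, that the profiles span the real Fourier modes with frequencies in a finite set $\mathcal A=-\mathcal A$. The sums of an even number of elements of $\mathcal A$ form a lattice $\Gamma_{\rm pair}$. The sums of an odd number form a coset $\mathscr C$ of it, whose modes span $\cS_\infty$. So Theorem~\ref{thm:sector} applies whenever $\supp\widehat a\subset\Gamma_{\rm pair}$. The case $\mathscr C=\Gamma_{\rm pair}=\Z^d\times\{0\}$ is the equation on $\T^d$, $d=1,2$.

\section{A sequential criterion for spectral gap}\label{sec:criterion}

This section contains the probabilistic part of the proof. We list five assumptions, state the criterion, and prove it at the end of the section.

Let $E_T=C_0([0,T];\R^m)$, with the uniform norm $\norm\cdot_\infty$ and Wiener measure $\gamma_T$. Let $H_T\subset E_T$ be the Cameron--Martin space, with norm $\norm{\dot h}_{L^2}$. Here a \emph{Brownian motion} is any random variable with law $\gamma_T$; no filtration is involved.

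Let $H\hookrightarrow\HH$ be a compact embedding of separable Hilbert spaces, and let $\Vv:H\to[1,\infty)$ be continuous with bounded sublevel sets. Let $P_t$ be a Markov semigroup on $H$ such that $P_t(\sx,\cdot)$ is the law of $\Phi_t(\sx,W)$. We assume that $\Phi_t(\sx,\omega)\in H$ is continuous in $(t,\sx,\omega)$ and depends only on $\omega|_{[0,t]}$.

The first two assumptions are a priori bounds. Their constants do not depend on $t$.

\begin{assumption}\label{ass:lyap}
There are $\kappa,\lambda_0,C>0$ such that, for $0\le\theta_0\le\theta_1\le\lambda_0$ and $X_t=\Phi_t(\sx,W)$,
\begin{align*}
 \E\exp\Bigl\{\theta_1\Vv(X_t)+\kappa\theta_0\int_0^t\Vv(X_r)\,\dd r\Bigr\}
 \le C\exp\bigl\{C\theta_0t+[\theta_0+(\theta_1-\theta_0)\e^{-\kappa t}]\Vv(\sx)\bigr\}.
\end{align*}
\end{assumption}

\begin{assumption}\label{ass:lip}
There is $C_0>0$ such that, for $X_t=\Phi_t(\sx,\omega)$ and $Y_t=\Phi_t(\sy,\widetilde\omega)$,
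\begin{align*}
 \norm{X_t-Y_t}_\HH\le C_0\bigl(\norm{\sx-\sy}_\HH+\norm{\omega-\widetilde\omega}_\infty\bigr)\exp\Bigl\{C_0\int_0^t[\Vv(X_r)+\Vv(Y_r)]\,\dd r\Bigr\}.
\end{align*}
\end{assumption}

The next two express stability up to a compact error, and approximate controllability of that error. In the application, $\Xi_T$ is the solution of the linearized equation with initial value $\xi$ and control $h$.

\begin{assumption}\label{ass:seq}
For each $T>0$ there are a number $\rho(T)>0$, with $\rho(T)\to0$ as $T\to\infty$, and a map
\begin{align*}
 H\times\HH\times E_T\times H_T\ni(\sx,\xi,\omega,h)\longmapsto\Xi_T(\sx,\xi,\omega,h)\in\HH,
\end{align*}
continuous in $\omega$, with the following property. Let $\sx_n\ne\sy_n$ be bounded in $H$ and converge in $\HH$ to the same point $\sx\in H$. Put $r_n=\norm{\sy_n-\sx_n}_\HH$, and suppose that $\xi_n=(\sy_n-\sx_n)/r_n$ converges weakly in $\HH$ to $\xi$. Then, for all $\omega\in E_T$ and $h\in H_T$,
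\begin{align*}
 \limsup_{n\to\infty}\frac{\norm{\Phi_T(\sy_n,\omega+r_nh)-\Phi_T(\sx_n,\omega)}_\HH}{r_n}\le\rho(T)+\norm{\Xi_T(\sx,\xi,\omega,h)}_\HH.
\end{align*}
\end{assumption}

\begin{assumption}\label{ass:dense}
For all $T,\sx,\xi$, one has $\inf_{h\in H_T}\norm{\Xi_T(\sx,\xi,\omega,h)}_\HH=0$ for $\gamma_T$-almost every $\omega$.
\end{assumption}

The last one asks for a single accessible point.

\begin{assumption}\label{ass:access}
For every $R<\infty$ and every neighborhood $U$ of $0$ in $H$, one has $\inf_{\Vv(\sx)\le R}P_t(\sx,U)>0$ for all sufficiently large $t$.
\end{assumption}

\begin{theorem}\label{thm:criterion}
Under Assumptions~\ref{ass:lyap}--\ref{ass:access}, the estimate \eqref{eq:gap} holds for the costs \eqref{eq:costs}, with $\HH$ in place of $\Es$, for some $\alpha\in(0,1)$, $r_0\in(0,1]$, $\lambda\in(0,\lambda_0]$ and $\chi,\beta,C,\varrho>0$.
\end{theorem}

We first fix the parameters. Put $\chi=2C_0/\kappa$, take $\alpha\in(0,1)$ with $4\alpha\chi\le\lambda_0$, and set
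\begin{align*}
 \lambda=\alpha\chi,\qquad \sD(\sx,\sy)=\norm{\sx-\sy}_\HH^\alpha\,\e^{\lambda(\Vv(\sx)+\Vv(\sy))}.
\end{align*}
Thus $d_0=1\wedge(r_0^{-\alpha}\sD)$. Let $X_t=\Phi_t(\sx,W)$ and $Y_t=\Phi_t(\sy,\widetilde W)$, where the Brownian motions $W,\widetilde W$ have an \emph{arbitrary} joint law. As $\alpha C_0=\kappa\lambda/2$, Assumption~\ref{ass:lip} gives
\begin{align}\label{eq:envelope}
 \sD(X_t,Y_t)\le C\bigl(\norm{\sx-\sy}_\HH+\norm{W-\widetilde W}_\infty\bigr)^\alpha G_t,
\end{align}
where
\begin{align*}
 G_t=\exp\Bigl\{\lambda[\Vv(X_t)+\Vv(Y_t)]+\frac{\kappa\lambda}2\int_0^t[\Vv(X_r)+\Vv(Y_r)]\,\dd r\Bigr\}.
\end{align*}
Separate $X$ from $Y$ by the Cauchy--Schwarz inequality, and apply Assumption~\ref{ass:lyap} with $(\theta_0,\theta_1)=(2\lambda,4\lambda)$ and with $(\theta_0,\theta_1)=(0,2\lambda)$. This yields
\begin{align}
 (\E G_t^2)^{1/2}&\le C\e^{Ct}\exp\bigl\{\tfrac\lambda2(1+\e^{-\kappa t})[\Vv(\sx)+\Vv(\sy)]\bigr\},\label{eq:G}\\
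 \E\,\e^{\lambda(\Vv(X_t)+\Vv(Y_t))}&\le C_1\e^{\lambda(\Vv(\sx)+\Vv(\sy))},\label{eq:weight}
\end{align}
with constants independent of $t$. In particular, for the synchronous coupling $\widetilde W=W$,
\begin{align}\label{eq:sync}
 \E\,\sD(X_t,Y_t)\le C\e^{Ct}\exp\bigl\{-\tfrac\lambda2(1-\e^{-\kappa t})[\Vv(\sx)+\Vv(\sy)]\bigr\}\,\sD(\sx,\sy).
\end{align}
For the rest of the section, fix $T$ so large that $\rho=\rho(T)$ satisfies
\begin{align}\label{eq:T}
 C_1(2\rho)^\alpha\le\tfrac14.
\end{align}

\subsection{Splitting the noise}

The next lemma produces a control that depends on the whole path but changes its law very little. We write $\norm{\nu-\nu'}_{\rm TV}=\sup_A|\nu(A)-\nu'(A)|$. The Cameron--Martin formula \cite{Bogachev} implies
\begin{align}\label{eq:CM}
 \norm{\Law(W+h)-\gamma_T}_{\rm TV}\le\norm h_{H_T}\qquad\text{for deterministic }h\in H_T.
\end{align}

\begin{lemma}\label{lem:split}
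Let $\Psi:E_T\times H_T\to[0,\infty)$ be continuous in its first argument, with $\inf_h\Psi(\omega,h)=0$ for almost every $\omega$. For every $\varepsilon>0$ there are a Brownian motion $W$, a random variable $g$ with finitely many values in $H_T$, and $K_\varepsilon<\infty$ such that
\begin{align}
 \E\bigl[(1+\norm g_\infty)^2\one_{\{\Psi(W,g)\ge\rho\}}\bigr]&<\varepsilon,\label{eq:split-good}\\
 \norm{\Law(W+rg)-\gamma_T}_{\rm TV}&\le K_\varepsilon r\qquad\text{for all }r>0.\label{eq:split-TV}
\end{align}
\end{lemma}

\begin{proof}
The open sets $O_h=\{\Psi(\cdot,h)<\rho\}$ cover almost all of $E_T$. Since $E_T$ is separable, countably many of them have the same union. Hence there are $h_1,\dots,h_N$ such that $O=O_{h_1}\cup\dots\cup O_{h_N}$ has measure greater than $1-\varepsilon$.

Let $W',W''$ be independent Brownian motions. If $W'\in O$, let $g=h_i$ for the least $i$ with $W'\in O_{h_i}$. Otherwise let $g=0$. For $0<\delta<1$, define the Brownian motion
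\begin{align*}
 W=\sqrt{1-\delta^2}\,W'+\delta W''.
\end{align*}
As $\delta\to0$, $W\to W'$ in $E_T$, while $g$ does not change. The integrand in \eqref{eq:split-good} is bounded uniformly in $\delta$. On $\{W'\in O\}$ it vanishes for small $\delta$, because the sets $O_{h_i}$ are open. On $\{W'\notin O\}$ it is at most $1$. By dominated convergence, \eqref{eq:split-good} holds for some $\delta>0$, which we fix. Finally,
\begin{align*}
 W+rg=\sqrt{1-\delta^2}\,W'+\delta\,(W''+rg/\delta),
\end{align*}
and $g$ is a function of $W'$. Conditioning on $W'$ and applying \eqref{eq:CM} to $W''$ gives \eqref{eq:split-TV} with $K_\varepsilon=\delta^{-1}\max_i\norm{h_i}_{H_T}$.
\end{proof}

\subsection{Local contraction}

\begin{proposition}\label{prop:local}
There is $r_0\in(0,1]$ such that
\begin{align*}
 \Wass_{d_0}\bigl(P_T(\sx,\cdot),P_T(\sy,\cdot)\bigr)\le\tfrac12d_0(\sx,\sy)\qquad\text{whenever }d_0(\sx,\sy)<1.
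\end{align*}
\end{proposition}

\begin{proof}
For $r_0\le1$ we have $d_0\le r_0^{-\alpha}(1\wedge\sD)$. It is therefore enough to prove
\begin{align}\label{eq:local}
 \Wass_{1\wedge\sD}\bigl(P_T(\sx,\cdot),P_T(\sy,\cdot)\bigr)\le\tfrac12\sD(\sx,\sy)
\end{align}
for all pairs with $\sD(\sx,\sy)$ small enough. Suppose instead that \eqref{eq:local} fails for pairs $(\sx_n,\sy_n)$ with $\sD(\sx_n,\sy_n)\to0$. Then $r_n=\norm{\sy_n-\sx_n}_\HH$ is positive, and $r_n^\alpha\le\sD(\sx_n,\sy_n)\to0$.

\smallskip\noindent\emph{Step 1. Extraction.}
By \eqref{eq:sync}, the inequality \eqref{eq:local} holds when $\Vv(\sx)+\Vv(\sy)$ is large. So $\Vv(\sx_n)+\Vv(\sy_n)$ is bounded. Along a subsequence, $\sx_n$ converges weakly in $H$ to some $\sx$, hence $\sx_n,\sy_n\to\sx$ in $\HH$, and $(\sy_n-\sx_n)/r_n$ converges weakly in $\HH$ to some $\xi$. By Assumptions~\ref{ass:seq} and~\ref{ass:dense}, Lemma~\ref{lem:split} applies to
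\begin{align*}
 \Psi(\omega,h)=\norm{\Xi_T(\sx,\xi,\omega,h)}_\HH.
\end{align*}
Let $\varepsilon>0$, take $W,g,K_\varepsilon$ from that lemma, and set
\begin{align*}
 A_n=\bigl\{\norm{\Phi_T(\sy_n,W+r_ng)-\Phi_T(\sx_n,W)}_\HH>2\rho r_n\bigr\}.
\end{align*}
By Assumption~\ref{ass:seq}, $\one_{A_n}\to0$ pointwise on $\{\Psi(W,g)<\rho\}$. Since $g$ is bounded, \eqref{eq:split-good} gives
\begin{align}\label{eq:An}
 \limsup_{n\to\infty}\E\bigl[(1+\norm g_\infty)^2\one_{A_n}\bigr]\le\varepsilon.
\end{align}

\smallskip\noindent\emph{Step 2. The coupling.}
By \eqref{eq:split-TV} and maximal coupling, an extension of the probability space carries a Brownian motion $W_n$ with $\Prob(W_n\ne W+r_ng)\le K_\varepsilon r_n$. The variables $X^n=\Phi_T(\sx_n,W)$ and $Y^n=\Phi_T(\sy_n,W_n)$ couple $P_T(\sx_n,\cdot)$ and $P_T(\sy_n,\cdot)$. Let $G^n$ be the variable $G_T$ for this pair of trajectories. On $\{W_n=W+r_ng\}$, use the definition of $A_n$ outside $A_n$ and \eqref{eq:envelope} on $A_n$. This gives
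\begin{align*}
 1\wedge\sD(X^n,Y^n)\le\one_{\{W_n\ne W+r_ng\}}+(2\rho r_n)^\alpha\e^{\lambda(\Vv(X^n)+\Vv(Y^n))}+Cr_n^\alpha(1+\norm g_\infty)\one_{A_n}G^n.
\end{align*}
Take expectations and divide by $\sD(\sx_n,\sy_n)\ge r_n^\alpha$. We bound the second term by \eqref{eq:weight} and \eqref{eq:T}, and the third by the Cauchy--Schwarz inequality and \eqref{eq:G}. Since \eqref{eq:local} fails, we obtain
\begin{align*}
 \tfrac12<K_\varepsilon r_n^{1-\alpha}+\tfrac14+C'\,\E\bigl[(1+\norm g_\infty)^2\one_{A_n}\bigr]^{1/2},
\end{align*}
where $C'$ depends on neither $n$ nor $\varepsilon$. Letting $n\to\infty$ and using \eqref{eq:An} gives $\frac14\le C'\sqrt\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\subsection{Proof of the criterion}

We use the convexity of transport costs \cite[Theorem~4.8]{Villani}: for a continuous cost $c\ge0$ and any coupling $\Gamma$ of $\mu_1,\mu_2$,
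\begin{align}\label{eq:convex}
 \Wass_c(\mu_1P_t,\mu_2P_t)\le\int\Wass_c\bigl(P_t(\sx,\cdot),P_t(\sy,\cdot)\bigr)\,\Gamma(\dd\sx,\dd\sy).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We follow \cite[Theorem~4.8]{HMS}. Take $r_0$ from Proposition~\ref{prop:local}, and put $L=\e^{\lambda\Vv}$ and $\ell=L(\sx)+L(\sy)$. By Assumption~\ref{ass:lyap} there is $K\ge1$ such that
\begin{align*}
 P_tL\le CL^{1/2}\le\tfrac12(L+K),\qquad t\ge\kappa^{-1}\log2.
\end{align*}
Let $U$ be a neighborhood of $0$ in $H$ with $d_0\le\frac12$ on $U\times U$. By Assumption~\ref{ass:access}, there are a multiple $\tau\ge\kappa^{-1}\log2$ of $T$ and $p\in(0,1]$ such that $P_\tau(\cdot,U)\ge p$ on $\{L\le4K\}$.

Write $w=\Wass_{d_0}(P_\tau(\sx,\cdot),P_\tau(\sy,\cdot))$. If $\ell\le4K$, the independent coupling gives $w\le1-p^2/2$. By Proposition~\ref{prop:local} and \eqref{eq:convex}, $P_T$ does not increase $\Wass_{d_0}$. Hence $w\le\frac12d_0(\sx,\sy)$ if $d_0(\sx,\sy)<1$.

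Set $\beta=p^2/(12K)$. The Cauchy--Schwarz inequality gives
\begin{align*}
 \Wass_d\bigl(P_\tau(\sx,\cdot),P_\tau(\sy,\cdot)\bigr)^2\le w\,\bigl(1+\beta K+\tfrac12\beta\ell\bigr).
\end{align*}
Since $d^2=d_0(1+\beta\ell)$, the right-hand side is at most
\begin{align*}
 &\tfrac12(1+\beta K)\,d^2\le\tfrac34d^2&&\text{if }d_0<1,\\
 &1+\tfrac34\beta\ell\le\frac{1+3\beta K}{1+4\beta K}\,d^2&&\text{if }d_0=1,\ \ell>4K,\\
 &(1-\tfrac12p^2)(1+3\beta K)\le(1-\tfrac14p^2)\,d^2&&\text{if }d_0=1,\ \ell\le4K.
\end{align*}
By \eqref{eq:convex}, $P_\tau$ contracts $\Wass_d$ by a fixed factor less than $1$.

For $0\le t\le\tau$ and the synchronous coupling, \eqref{eq:sync} gives $\E d_0(X_t,Y_t)\le Cd_0(\sx,\sy)$. Together with $P_tL\le CL$ and the Cauchy--Schwarz inequality, this yields $\E d(X_t,Y_t)\le Cd(\sx,\sy)$. Now \eqref{eq:gap} follows from \eqref{eq:convex} and the semigroup property.
\end{proof}

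\section{Spectral gap of the wave equation}\label{sec:wave}

Fix $0<s<1/2$. We apply Theorem~\ref{thm:criterion} with $H=\Hh$ and $\HH=\Es$. Put
\begin{align*}
 \mathbb A(u,v)=(v,-\Lambda^2u-av),\qquad \mathbb F(u,v)=(0,u-u^3),\qquad \mathbb B\zeta=(0,B\zeta),
\end{align*}
and $S(t)=\e^{t\mathbb A}$. For $\omega\in E_T$, we define $\Phi_t(\sx,\omega)=X_t$ by
\begin{align}\label{eq:mild}
\begin{aligned}
 X_t&=S(t)\sx+\int_0^tS(t-r)\mathbb F(X_r)\,\dd r+Z_t^\omega,\\
 Z_t^\omega&=\mathbb B\omega(t)+\int_0^tS(t-r)\mathbb A\mathbb B\omega(r)\,\dd r.
\end{aligned}
\end{align}
If $\omega\in H_T$ or $\omega=W$, integration by parts gives $Z^\omega_t=\int_0^tS(t-r)\mathbb B\,\dd\omega(r)$. So $\Phi_t(\sx,W)$ solves \eqref{eq:spde}. For a function $Q$ we write $\sM_Q(z_1,z_2)=(0,Qz_1)$.

The routine estimates for \eqref{eq:mild}, including Assumptions~\ref{ass:lyap} and~\ref{ass:lip}, are proved in Appendix~\ref{app:wave}. We begin with a regularity bound that is needed only for Theorem~\ref{thm:main}, and then verify the other three assumptions.

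\subsection{Regularity of the forced part}

\begin{proposition}\label{prop:regular}
For $0<\sigma<1$, $1\le n<\infty$ and $0<\lambda\le\lambda_0$,
\begin{align*}
 \sup_{t\ge0}\E\norm{X_t-S(t)\sx}_{\Hs\sigma}^n\le C\e^{\lambda\Vv(\sx)}.
\end{align*}
\end{proposition}

\begin{proof}
Let $q=6/(1-\sigma)$ and $1/p+3/q=1/2$, so that $p>2$. By \eqref{eq:cube} and Young's inequality, $\norm{\mathbb F(X)}_{\Hs\sigma}\le C(\norm u_{L^q}^p+\Vv(X)^N)$ for some $N$. By Lemma~\ref{lem:lyap}, each moment of $\Vv(X_t)$ is at most $C\e^{\lambda\Vv(\sx)}$, uniformly in $t$. Lemma~\ref{lem:strichartz} and Jensen's inequality then give the same bound, uniformly in $k$, for each moment of
\begin{align*}
 I_k=\int_k^{k+1}\norm{\mathbb F(X_r)}_{\Hs\sigma}\,\dd r.
\end{align*}
By Lemma~\ref{lem:linear},
\begin{align*}
 \norm{X_t-S(t)\sx}_{\Hs\sigma}\le C\sum_{0\le k\le t}\e^{-\varpi(t-k)}I_k+\norm{Z_t^W}_{\Hs\sigma}.
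\end{align*}
The centered Gaussian variable $Z^W_t$ has bounded variance in $\Hs\sigma$ by the It\^o isometry, and hence bounded moments of every order. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Linearization along sequences}

Let $(u,v)=\Phi(\sx,\omega)$ and $Q=1-3u^2$. For $\xi\in\Es$ and $h\in H_T$, let $\Xi_t=\Xi_t(\sx,\xi,\omega,h)$ solve
\begin{align}\label{eq:linearized}
 \Xi_t=S(t)\xi+\int_0^tS(t-r)\sM_{Q_r}\Xi_r\,\dd r+Z_t^h.
\end{align}
By Lemma~\ref{lem:pathwise} and \eqref{eq:product}, $Q\in C([0,T];H^{1/2})$ depends continuously on $\omega$. By \eqref{eq:multiplier} and Gronwall's inequality, \eqref{eq:linearized} has a unique solution in $C([0,T];\Es)$. It is continuous in $\omega$ and linear in $(\xi,h)$. The same argument works in $\Hh$ when $\xi\in\Hh$.

\begin{proposition}\label{prop:seq}
For sequences as in Assumption~\ref{ass:seq}, and all $\omega\in E_T$ and $h\in H_T$,
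\begin{align*}
 \frac{\Phi_T(\sy_n,\omega+r_nh)-\Phi_T(\sx_n,\omega)}{r_n}-S(T)(\xi_n-\xi)\longrightarrow\Xi_T\qquad\text{in }\Es.
\end{align*}
Consequently, Assumption~\ref{ass:seq} holds with $\rho(T)=2\norm{S(T)}_{\cL(\Es)}$.
\end{proposition}

\begin{proof}
Let $X^n=\Phi(\sx_n,\omega)$ and $Y^n=\Phi(\sy_n,\omega+r_nh)$, with first components $u_n$ and $\widetilde u_n$. By Lemma~\ref{lem:pathwise}, both sequences are bounded in $C([0,T];\Hh)$ and converge to $(u,v)$ in $C([0,T];\Es)$. By the same lemma, $\Xi^n=(Y^n-X^n)/r_n$ is bounded in $C([0,T];\Es)$. It solves \eqref{eq:linearized} with $\xi_n$ in place of $\xi$ and
\begin{align*}
 Q^n=1-u_n^2-u_n\widetilde u_n-\widetilde u_n^2
\end{align*}
in place of $Q$.

By interpolation, $u_n,\widetilde u_n\to u$ in $C([0,T];H^{3/4})\subset C([0,T];L^4)$. So $Q^n\to Q$ in $C([0,T];L^2)$. By Lemma~\ref{lem:strichartz} with $(p,q)=(4,12)$ and \eqref{eq:square}, $Q^n-Q$ is bounded in $L^4(0,T;H^{3/4})$. Interpolating once more,
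\begin{align}\label{eq:Qn}
 Q^n\longrightarrow Q\qquad\text{in }L^1(0,T;H^{1/2}).
\end{align}

The remainder $R^n_t=\Xi^n_t-\Xi_t-S(t)(\xi_n-\xi)$ satisfies
\begin{align*}
 R^n_t=\int_0^tS(t-r)\Bigl[\sM_{Q_r}R_r^n+\sM_{Q^n_r-Q_r}\Xi^n_r+\sM_{Q_r}S(r)(\xi_n-\xi)\Bigr]\dd r.
\end{align*}
The second term in the bracket tends to zero in $L^1(0,T;\Es)$, by \eqref{eq:Qn} and \eqref{eq:multiplier}. So does the third, by dominated convergence, because each $\sM_{Q_r}$ is compact and $\xi_n-\xi\rightharpoonup0$. Gronwall's inequality gives $R^n_T\to0$. The last assertion follows from $\norm{\xi_n-\xi}_{\Es}\le2$ and Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Dense range of the Malliavin derivative}

Let $\Omega_T\subset E_T$ be the set of full measure given by Lemma~\ref{lem:brownian}.

\begin{proposition}\label{prop:dense}
Let the forcing be saturating. For $\sx\in\Hh$ and $\omega\in\Omega_T$, the map $h\mapsto\Xi_T(\sx,0,\omega,h)$ has dense range in $\Es$. By linearity, Assumption~\ref{ass:dense} holds.
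\end{proposition}

\begin{proof}
\emph{Step 1. Duality.}
For $\xi=0$, we have $\Xi=(z,\dot z)\in C([0,T];\Hh)$, where
\begin{align*}
 \ddot z+a\dot z-\Delta z+3u^2z=B\dot h,\qquad z_0=\dot z_0=0.
\end{align*}
A continuous functional on $\Es$ has the form $\ip z{f_0}+\ip{\dot z}{f_1}$ with $f_0\in H^s\subset L^2$ and $f_1\in H^{1+s}\subset H^1$. Suppose that it vanishes on the range. Let $(\psi,\dot\psi)\in C([0,T];\Hh)$ solve the time reversed equation
\begin{align}\label{eq:adjoint}
 \ddot\psi=a\dot\psi+\Delta\psi-3u^2\psi,\qquad \psi_T=f_1,\quad \dot\psi_T=af_1-f_0.
\end{align}
The time derivative of $\ip{\dot z}\psi+\ip z{a\psi-\dot\psi}$ is $\ip{B\dot h}\psi$. Hence $\int_0^T\ip{B\dot h}\psi\,\dd t=0$ for every $h$. In other words, each $b_j$ belongs to the vector space
\begin{align*}
 \mathcal N=\{\phi\in C^\infty(\T^3):\ip{\psi_t}\phi=0\text{ for all }t\in[0,T]\}.
\end{align*}

\smallskip\noindent\emph{Step 2. Time regularity.}
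For $i=0,1$, let $\mathcal C_i=C([0,T];H^i)\cap C^1([0,T];H^{i-1})$. These spaces are stable under multiplication by smooth functions of $x$, and $\mathcal C_i\subset C^{1/2}([0,T];H^{i-1/2})$ by interpolation. With $\bar v=v-B\omega$, the equations \eqref{eq:shifted} and \eqref{eq:adjoint} show that $u,\psi\in\mathcal C_1$ and $\bar v,\dot\psi\in\mathcal C_0$. By H\"older's inequality and \eqref{eq:product},
\begin{align*}
 |\ip{g_1g_2}{g_3}|\le C\min\bigl\{\norm{g_1}_{H^{1/2}}\norm{g_2}_{H^1}\norm{g_3}_{L^2},\ \norm{g_1}_{H^1}\norm{g_2}_{H^1}\norm{g_3}_{H^{-1/2}}\bigr\}.
\end{align*}
Estimating the increment of one factor at a time, we find that
\begin{align}\label{eq:holder}
 \ip{g_1g_2}{g_3}\in C^{1/2}([0,T])\qquad\text{for }g_1,g_2\in\mathcal C_1,\ g_3\in\mathcal C_0.
\end{align}
If $g_3\in\mathcal C_1$ as well, this function is $C^1$ and the product rule applies, since $H^1\subset L^4$.

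\smallskip\noindent\emph{Step 3. Propagation.}
Let $\phi\in\mathcal N$. Then $\ip{\ddot\psi}\phi=0$, that is,
\begin{align*}
 \ip{\dot\psi}{a\phi}+\ip\psi{\Delta\phi}-3\ip\psi{u^2\phi}=0.
\end{align*}
Differentiate, using $\dot u=\bar v+\sum_jb_j\omega^j$:
\begin{align*}
 \ip{\ddot\psi}{a\phi}+\ip{\dot\psi}{\Delta\phi}-3\ip{\dot\psi}{u^2\phi}-6\ip\psi{u\bar v\phi}=6\sum_j\ip\psi{u\phi b_j}\,\omega^j.
\end{align*}
The first term equals $\ip{\dot\psi}{a^2\phi}+\ip\psi{\Delta(a\phi)}-3\ip\psi{u^2a\phi}$. So every pairing in this identity is $C^{1/2}$ by \eqref{eq:holder}, and Lemma~\ref{lem:brownian} gives $\ip\psi{u\phi b_j}\equiv0$ for each $j$. Differentiate again:
\begin{align*}
 \ip{\dot\psi}{u\phi b_j}+\ip\psi{\bar v\phi b_j}=-\sum_k\ip\psi{\phi b_jb_k}\,\omega^k.
\end{align*}
The same argument gives $\phi b_jb_k\in\mathcal N$. Therefore $\cS_\infty\subset\mathcal N$, and saturation forces $\psi\equiv0$. It follows that $f_1=f_0=0$.
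\end{proof}

\subsection{Accessibility and full support}

\begin{proposition}\label{prop:access}
Assumption~\ref{ass:access} holds.
\end{proposition}

\begin{proof}
For $\omega=0$ we have $\frac{\dd}{\dd t}\Vv(X_t)=-\mathsf V(X_t)$, with the dissipation $\mathsf V\ge0$ defined in \eqref{eq:dissipation}. By \eqref{eq:coercive}, $\mathsf V$ has a positive lower bound on $\{\Vv\ge1+\varepsilon\}$ for each $\varepsilon>0$. So $\Vv(X_t)\to1$, and by \eqref{eq:V-equiv} $\Phi_t(\sx,0)\to0$ in $\Hh$, uniformly on $\{\Vv\le R\}$. For fixed $t$, Lemma~\ref{lem:pathwise} gives $\Phi_t(\sx,\omega)\to\Phi_t(\sx,0)$ in $\Hh$ as $\norm\omega_\infty\to0$, again uniformly on $\{\Vv\le R\}$. Every ball of $E_t$ has positive Wiener measure, which proves the claim.
\end{proof}

The next proposition is not needed for the spectral gap.

\begin{proposition}\label{prop:support}
If the forcing is saturating, every invariant probability measure $\mu$ has $\supp\mu=\Hh$.
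\end{proposition}

\begin{proof}
Let $\Sigma=\supp\mu$. The continuous map $\Phi_t$ sends $\mu\otimes\gamma_t$, whose support is $\Sigma\times E_t$, to $\mu$. Hence $\Phi_t(\Sigma,\omega)\subset\Sigma$ for every $\omega$. Since $\Sigma$ is closed,
\begin{align*}
 \cG=\{\sy\in\Hh:\Sigma+\R\sy\subset\Sigma\}
\end{align*}
is a closed linear subspace of $\Hh$. It suffices to show that $\cG=\Hh$.

Let $\sx\in\Sigma$, let $\sy\in\cG$ be smooth, and let $\zeta\in\R^m$, $\delta>0$ and $R=R(\delta)\in\R$. With $\omega(t)=t\zeta/\delta$, the path $U_t=\Phi_t(\sx+R\sy,\omega)-R\sy$ stays in $\Sigma$ and solves
\begin{align*}
 U_t=S(t)\sx+\frac1\delta\int_0^tS(t-r)N_\delta(U_r)\,\dd r,\qquad
 N_\delta(U)=\mathbb B\zeta+\delta R\,\mathbb A\sy+\delta\,\mathbb F(U+R\sy).
\end{align*}
Suppose that, as $\delta\to0$, $N_\delta$ converges to a constant $\mathsf k\in\Hh$ uniformly on bounded subsets of $\Hh$. Let $M=\sup_t\norm{S(t)}_{\cL(\Hh)}$. For small $\delta$, the equation shows that $\norm{U_t}_\Hh$ cannot reach $M(\norm\sx_\Hh+\norm{\mathsf k}_\Hh+1)$ on $[0,\delta]$. Strong continuity of $S$ then gives $U_\delta\to\sx+\mathsf k$, so $\sx+\mathsf k\in\Sigma$.

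For $c\in\R$ and smooth $\phi$, this applies to the following choices:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sy=0$ and $\zeta=ce_j$, with limit $\mathsf k=c(0,b_j)$;
\item $\sy=(0,\phi)$, $\zeta=0$ and $R=c/\delta$, with limit $\mathsf k=c(\phi,-a\phi)$;
\item $\sy=(\phi,-a\phi)$, $\zeta=0$ and $R=(c/\delta)^{1/3}$, with limit $\mathsf k=-c(0,\phi^3)$.
\end{enumerate}
In (ii) we use that $\mathbb F$ depends only on the first component. In (iii) the error is $O(\delta^{1/3})$, because $H^1\subset L^6$. As $c$ and $\sx$ are arbitrary, we obtain $(0,b_j)\in\cG$ and
\begin{align*}
 (0,\phi)\in\cG\ \Longrightarrow\ (\phi,-a\phi)\in\cG\ \Longrightarrow\ (0,\phi^3)\in\cG.
\end{align*}
The vector space $\{\phi\in C^\infty:(0,\phi)\in\cG\}$ thus contains each $b_j$ and is stable under cubing. By polarization it is stable under triple products, so it contains $\cS_\infty$. Saturation gives $\{0\}\times L^2\subset\cG$. The first implication then gives $(\phi,0)\in\cG$ for every smooth $\phi$, and so $\cG=\Hh$.
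\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The embedding $\Hh\hookrightarrow\Es$ is compact, and $\Vv$ has bounded sublevel sets by \eqref{eq:V-equiv}. Assumptions~\ref{ass:lyap}--\ref{ass:access} are given, in this order, by Lemmas~\ref{lem:lyap} and~\ref{lem:pathwise} and Propositions~\ref{prop:seq}, \ref{prop:dense} and~\ref{prop:access}. Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<s<1/2$ and take the constants of Theorem~\ref{thm:criterion}. By Proposition~\ref{prop:regular} and Lemma~\ref{lem:lyap}, the measures $P_t(0,\cdot)$ satisfy \eqref{eq:moments} uniformly in $t$. In particular they are tight in $\Hh$. Since $P_t$ is Feller, a weak limit $\mu$ of their time averages is invariant. It satisfies \eqref{eq:moments} by lower semicontinuity, and it has full support by Proposition~\ref{prop:support}.

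Since $1\wedge\norm{\sx-\sy}_{\Es}^\alpha\le d_0\le d$, Theorem~\ref{thm:gap} provides a coupling $(X,X')$ of $P_t(\sx,\cdot)$ and $\mu$ with
\begin{align*}
 \E\bigl[1\wedge\norm{X-X'}_{\Es}^\alpha\bigr]\le C\e^{-\varrho t}\e^{\lambda\Vv(\sx)}.
\end{align*}
For $N\ge1$, separating the frequencies $\Lambda\le N$ and $\Lambda>N$ gives
\begin{align*}
 \norm{X-X'}_\Hh\le N^{1+s}\norm{X-X'}_{\Es}+\norm{S(t)\sx}_\Hh+N^{-1/2}\bigl(\norm{X-S(t)\sx}_{\Hs{1/2}}+\norm{X'}_{\Hs{1/2}}\bigr).
\end{align*}
The function $r\mapsto1\wedge r^\alpha$ is subadditive. By Lemma~\ref{lem:linear}, Proposition~\ref{prop:regular} and \eqref{eq:moments},
\begin{align*}
 \E\,d_{\Hh,\alpha}(X,X')\le C\bigl(N^{(1+s)\alpha}\e^{-\varrho t}+\e^{-\alpha\varpi t}+N^{-\alpha/2}\bigr)\e^{\lambda\Vv(\sx)}.
\end{align*}
The choice $N=\e^{\varrho t/3}$ proves \eqref{eq:mixing}, with a smaller rate. In particular, $P_t(\sx,\cdot)\to\mu$ weakly for every $\sx$. By dominated convergence, any invariant probability measure $\nu=\nu P_t$ equals $\mu$.
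\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Fourier multipliers, multiplication by $a$ and triple products preserve Fourier support in $\mathscr C$. Hence so do the equations \eqref{eq:mild}, \eqref{eq:linearized} and \eqref{eq:adjoint}, and all the estimates above restrict to the closed subspaces $\Hs\sigma_{\mathscr C}$. Saturation was used twice. In Proposition~\ref{prop:dense} we may now take $f_0,f_1\in L^2_{\mathscr C}$, so $\psi_t\in L^2_{\mathscr C}$, and $\psi_t\perp\cS_\infty$ still forces $\psi=0$. In Proposition~\ref{prop:support} we obtain $\{0\}\times L^2_{\mathscr C}\subset\cG$ and then $\Hh_{\mathscr C}\subset\cG$. The two preceding proofs therefore apply on $\Hh_{\mathscr C}$.
\end{proof}

\appendix
\section{Estimates for the stochastic wave equation}\label{app:wave}

\subsection{Products and the linear flow}

We use the Sobolev product law in dimension three (see \cite[Chapter~2]{BCD}; it passes to the torus by a partition of unity):
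\begin{align}\label{eq:product}
 \norm{fg}_{H^{\sigma_1+\sigma_2-3/2}}\le C\norm f_{H^{\sigma_1}}\norm g_{H^{\sigma_2}},\qquad \sigma_1,\sigma_2<\tfrac32,\quad \sigma_1+\sigma_2>0.
\end{align}
In particular, $H^1\cdot H^1\subset H^{1/2}$. Taking $(\sigma_1,\sigma_2)=(\frac12,1+\sigma)$, which is allowed below because $s<1/2$, we get
\begin{align}\label{eq:multiplier}
 \norm{\sM_Q}_{\cL(\Hs\sigma)}\le C\norm Q_{H^{1/2}},\qquad \sigma\in\{0,-1-s\}.
\end{align}
For smooth $Q$, the operator $\sM_Q$ is compact on $\Es$ by Rellich's theorem. By \eqref{eq:multiplier} and density, it is compact for every $Q\in H^{1/2}$.

The Leibniz rule, H\"older's inequality and the embedding $W^{1,r}\subset H^{5/2-3/r}$, $1<r\le2$, give
\begin{align}
 \norm{fg}_{H^{3/4}}&\le C\bigl(\norm f_{L^{12}}\norm g_{H^1}+\norm g_{L^{12}}\norm f_{H^1}\bigr),\label{eq:square}\\
 \norm{f^3}_{H^{1-6/q}}&\le C\norm f_{L^q}^2\norm f_{H^1},\qquad 6<q<\infty.\label{eq:cube}
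\end{align}

\begin{lemma}\label{lem:linear}
There are $C,\varpi>0$ such that, for $-2\le\sigma\le1$ and $t\ge0$,
\begin{align*}
 \norm{S(t)}_{\cL(\Hs\sigma)}\le C\e^{-\varpi t},\qquad \norm{Z^\omega_t}_{\Hs\sigma}\le C\norm\omega_\infty.
\end{align*}
\end{lemma}

\begin{proof}
On each $\Hs\sigma$, the operator $\mathbb A$ is a bounded perturbation of the Klein--Gordon generator, so it generates a strongly continuous group. The form $\frac12\norm{(u,v)}_\Hh^2+\eta\ip uv+\frac\eta2\ip{au}u$ is equivalent to $\norm{(u,v)}_\Hh^2$. Its derivative along the linear flow is $-\ip{(a-\eta)v}v-\eta\norm u_{H^1}^2$. This proves the decay for $\sigma=0$.

The map $\mathbb A:\Hs{\sigma+1}\to\Hs\sigma$ is an isomorphism, with inverse $(f,g)\mapsto(-\Lambda^{-2}(g+af),f)$, and it commutes with $S(t)$. So the decay holds for every integer $\sigma$, and by interpolation in between. The bound on $Z^\omega$ follows, as the $b_j$ are smooth.
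\end{proof}

\subsection{Pathwise estimates}

\begin{lemma}\label{lem:pathwise}
For $(\sx,\omega)\in\Hh\times E_T$, equation \eqref{eq:mild} has a unique solution in $C([0,T];\Hh)$, and bounded sets of data give bounded sets of solutions. The inequality in Assumption~\ref{ass:lip} holds both for $\HH=\Es$ and for $\HH=\Hh$. In particular, $\Phi$ is continuous.
\end{lemma}

\begin{proof}
The map $\mathbb F$ is Lipschitz on bounded subsets of $\Hh$, so local solutions exist and are unique. With $\bar v=v-B\omega$, the equation reads
\begin{align}\label{eq:shifted}
 \partial_tu=\bar v+B\omega,\qquad \partial_t\bar v=\Delta u-a(\bar v+B\omega)-u^3.
\end{align}
The energy $\mathfrak e=1+\frac12\norm{\nabla u}_{L^2}^2+\frac12\norm{\bar v}_{L^2}^2+\frac14\norm u_{L^4}^4$ satisfies
\begin{align*}
 \dot{\mathfrak e}=\ip{\nabla u}{\nabla B\omega}+\ip{u^3}{B\omega}-\ip{a(\bar v+B\omega)}{\bar v}\le C\norm\omega_\infty\,\mathfrak e.
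\end{align*}
This gives global existence and boundedness.

For two solutions $X,Y$ with first components $u,\widetilde u$, we have $\mathbb F(Y)-\mathbb F(X)=\sM_Q(Y-X)$, where $Q=1-u^2-u\widetilde u-\widetilde u^2$. By \eqref{eq:product} and \eqref{eq:V-equiv}, $\norm Q_{H^{1/2}}\le C(\Vv(X)+\Vv(Y))$. Subtract the two equations \eqref{eq:mild}, and apply \eqref{eq:multiplier}, Lemma~\ref{lem:linear} and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:strichartz}
Let $6<q<\infty$ and $1/p+3/q=1/2$. On any interval $I=[t_0,t_1]$ of length at most one, a solution of \eqref{eq:mild} satisfies
\begin{align*}
 \norm u_{L^p(I;L^q)}\le C\norm{X_{t_0}}_\Hh+C\int_I\bigl(\Vv(X_t)^{3/2}+|\omega(t)-\omega(t_0)|\bigr)\,\dd t.
\end{align*}
\end{lemma}

\begin{proof}
For these exponents the Strichartz estimate reads
\begin{align*}
 \norm z_{L^p(I;L^q)}\le C\bigl(\norm{(z,\dot z)(t_0)}_\Hh+\norm{\ddot z-\Delta z}_{L^1(I;L^2)}\bigr).
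\end{align*}
It holds on $\R^3$ \cite{KeelTao}, and on $\T^3$ by finite speed of propagation. Apply it to $z=u-y$, where $y(t)=\int_{t_0}^tB(\omega(r)-\omega(t_0))\,\dd r$. Then $(z,\dot z)(t_0)=X_{t_0}$ and $\ddot z-\Delta z=\Delta y-av-u^3$. Finally, $\norm{av+u^3}_{L^2}\le C\Vv(X)^{3/2}$.
\end{proof}

\subsection{Lyapunov structure}

Set
\begin{align}\label{eq:dissipation}
 \mathsf V(u,v)=\ip{(a-\eta)v}v+\eta\norm{\nabla u}_{L^2}^2+\eta\norm u_{L^4}^4.
\end{align}
Since $\norm u_{L^2}\le\norm u_{L^4}$, \eqref{eq:V-equiv} implies
\begin{align}\label{eq:coercive}
 \Vv-1\le C(\mathsf V+\mathsf V^{1/2}).
\end{align}

\begin{lemma}\label{lem:lyap}
Assumption~\ref{ass:lyap} holds.
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{align*}
 \dd\Vv(X_r)=\Bigl(\tfrac12\sum_j\norm{b_j}_{L^2}^2-\mathsf V(X_r)\Bigr)\dd r+\dd M_r,\qquad \dd M_r=\ip{v_r+\eta u_r}{B\,\dd W_r}.
\end{align*}
Only the finite dimensional formula is needed here, since $\Vv(X)$ is a polynomial in $W$ whose coefficients are adapted and $C^1$ in time by \eqref{eq:shifted}. By \eqref{eq:coercive} and \eqref{eq:V-equiv}, there are $\kappa,C_*>0$ with
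\begin{align*}
 \dd\Vv\le(C_*-2\kappa\Vv)\,\dd r+\dd M,\qquad \dd\langle M\rangle\le C_*\Vv\,\dd r.
\end{align*}
Let $\lambda_0=2\kappa/C_*$ and $\theta(r)=\theta_0+(\theta_1-\theta_0)\e^{-\kappa(t-r)}$ for $0\le r\le t$. Then $0\le\theta\le\lambda_0$ and $\theta'=\kappa(\theta-\theta_0)$, so
\begin{align*}
 \dd(\theta\Vv)+\kappa\theta_0\Vv\,\dd r\le(C_*\theta-\kappa\theta\Vv)\,\dd r+\theta\,\dd M\le C_*\theta\,\dd r+\theta\,\dd M-\tfrac12\theta^2\,\dd\langle M\rangle.
\end{align*}
Integrate over $[0,t]$ and exponentiate. The stochastic exponential has expectation at most one, and $\int_0^t\theta\,\dd r\le\theta_0t+\lambda_0/\kappa$. This is the required bound.
\end{proof}

\section{A probabilistic lemma}

The functions $c_j$ below may depend on the whole path $\omega$.

\begin{lemma}\label{lem:brownian}
There is a set $\Omega_T\subset E_T$ of full Wiener measure with the following property. If $\omega\in\Omega_T$ and $c_0,\dots,c_m\in C^{1/2}([0,T])$ satisfy $c_0=\sum_{j=1}^mc_j\omega^j$ on $[0,T]$, then $c_1=\dots=c_m=0$.
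\end{lemma}

\begin{proof}
For $t\in[0,T)$ and large $n$, the vector $\zeta_n(t)=\sqrt n\,(\omega(t+1/n)-\omega(t))$ is standard Gaussian under $\gamma_T$. So the sequence $\zeta_n(t)$ visits a given ball of $\R^m$ infinitely often with positive probability, and with probability one by Blumenthal's zero--one law. Let $\Omega_T$ be the event that this happens for all rational $t$ and all balls with rational center and radius.

Let $\omega\in\Omega_T$ and let $t\in[0,T)$ be rational. Taking the increment of the identity between $t$ and $t+1/n$ shows that $\sum_jc_j(t)\zeta_n^j(t)$ is bounded in $n$. A linear form that is bounded on a dense subset of $\R^m$ is zero. Hence $c_j(t)=0$ for $1\le j\le m$, and the claim follows by continuity.
\end{proof}

\end{document}
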